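# Dilation without Dagger: Axioms for the Category of Von Neumann Algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

**1 I.** This paper concerns the category $\mathsf{vN}$ of von Neumann algebras with normal completely positive subunital maps (ncpsu-maps). B. Westerbaan's thesis asks which categorical axioms single it out, and leaves the question open [W, 134 IV].

The thesis has two halves. The first shows that every such map has a *Paschke dilation*, which is fixed by a universal property. The second stacks axioms on an *effectus* until a sequential product and a dagger appear. Euclidean Jordan algebras with merely positive maps still satisfy all of these axioms.

We show that the missing axiom is the subject of the first half. Once dilations exist, there is no need to assume a sequential product, a dagger or a tensor product. Hilbert spaces, the complex numbers, the multiplication of observables and complete positivity all follow, in any dimension.

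**1 II.** The axioms use the following notions, which are spelled out in 3.

| In an effectus | In $\mathsf{vN}$ (arrows reversed) |
|---|---|
| predicate | an effect $0\le p\le 1$ |
| quotient, or *filter* | $\lceil p\rceil\mathscr A\lceil p\rceil\to\mathscr A$, $\ a\mapsto\sqrt p\,a\sqrt p$ |
| comprehension, or *corner* | $\mathscr A\to s\mathscr As$, $\ a\mapsto sas$, for a projection $s$ |
| image, or *carrier* | the support projection of a map |
| sharp total map | a unital normal $*$-homomorphism |
| dilation | the minimal Stinespring–Paschke dilation [P, WW] |

**2 I. Definition.** Let $C$ be a locally small effectus in partial form [W, 180 VII], [CJWW]. Its *predicates* are the maps $X\to1$, its *states* the total maps $1\to X$, and its *scalars* the maps $1\to 1$. Call $C$ a **Paschke effectus** if the following hold.

- **(P1)** The scalars form the interval $[0,1]$. On each object the predicates are jointly monic and the states are jointly epic.
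- **(P2)** Directed sets of predicates have suprema, and these are preserved by each $p\mapsto p\circ f$.
- **(P3)** $C$ is a $\diamond$-effectus: it has quotients, comprehension and images, and complements of sharp predicates are sharp. Moreover, pure maps are closed under composition.
- **(P4)** Every map has a dilation in the sense of [W, 221 II].

The category $\mathsf{vN}^{\mathrm{op}}$ is an example [W, 190 III, 211 IV, 211 XI, 221 III].

**2 II. Theorem.** *For every Paschke effectus $C$ there is a faithful functor $F\colon C\to\mathsf{vN}^{\mathrm{op}}$ that preserves finite coproducts, sends $1$ to $\mathbb C$, and maps the predicates on each $X$ bijectively onto the effects of $FX$. Moreover, $C$ is a $\dagger$-effectus in the sense of [W, 215 I], with sequential product $p\mathbin{\&}q=\sqrt p\,q\sqrt p$.*

**2 III. Theorem.** *Let $C$ be an effectus. Equivalences are understood to preserve the object $1$.*

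1. *$C$ is equivalent to the full subcategory of $\mathsf{vN}^{\mathrm{op}}$ on the finite-dimensional algebras if and only if it is a Paschke effectus whose predicate spaces are finite dimensional.*
2. *$C$ is equivalent to $\mathsf{vN}^{\mathrm{op}}$ if and only if it is a Paschke effectus such that*
   - **(P5)** *every map that induces a bijection on predicates is an isomorphism, and*
   - **(P6)** *every directed diagram of comprehensions has a colimit, and every group of automorphisms of an object has a joint coequaliser.*

**2 IV. Remarks.** The real numbers can be removed from the axioms. Given (P2), the scalars form $[0,1]$ as soon as there are more than two of them and they have no zero divisors [WWvdW].

Axiom (P4) cannot be removed, since Euclidean Jordan algebras satisfy (P1)–(P3) [W, 190 V, 211 IV].

The closest earlier results are those of van de Wetering [vdW] and of Westerbaan and van de Wetering [WvdW]. Both assume a dagger, and both stop at Jordan algebras unless a tensor product is added. We compare in more detail in 16.

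**2 V. Overview.** Uniqueness of dilations produces symmetries, and these force the dilation of a coin toss to be a ball (8). The balls fit together into real Hilbert spaces (9), on which every object is represented as a Jordan algebra (10). Dilating a fair coin toss on a system $A$ gives a substitute for the $2\times2$ matrices over $A$ (11). Functoriality of this construction yields first $\sqrt{-1}$ (12) and then complete positivity (13).

The text is divided into groups and points, as in [W]. Group numbers above 100 refer to that thesis.

## Filters, corners and atoms

**3 I. Setting.** Fix a Paschke effectus $C$. The predicates on an object form an effect module over $[0,1]$. They are therefore the *effects* $0\le p\le1$ of an ordered real vector space $A$ with order unit $1$ [GP]. Write $p^\perp=1-p$.

By (P2), after shifting and scaling, bounded directed subsets of $A$ have suprema. So $A$ is Archimedean, because $\inf_n\frac1n1$ equals its own half. It is also complete in the order-unit norm: if $\|a_{n+1}-a_n\|\le2^{-n-1}$, then $a_n$ converges to the supremum of the increasing sequence $a_n-2^{-n}$.

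A map of $C$ induces a positive subunital linear map in the opposite direction, and by (P1) is determined by it. From now on we work in this direction. We identify objects with their spaces $A$, and call the linear maps that come from $C$ **arrows**.

**3 II. Beware.** We do not yet know which linear maps are arrows. A *state* always means a unital arrow $A\to\mathbb R$, and an *isomorphism* means an arrow whose inverse is an arrow. Even $\frac12\mathrm{id}_A$ is not known to be an arrow until 10.

**3 III.** In these terms, the axioms and their first consequences read as follows.

1. $\mathbb R$ is an object, and objects have products $A\oplus B$. The arrows $\mathbb R\to A$ are the effects. A finite sum of arrows is an arrow if it is subunital. States separate the points of $A$.
2. Each effect $p$ has a **filter** $c_p\colon A_p\to A$ with $c_p(1)=p$, through which every arrow $f$ with $f(1)\le p$ factors uniquely (197 II, V). Applied to arrows out of $\mathbb R$, this identifies $A_p$ with the order ideal generated by $p$, with unit $p$, and $c_p$ with the inclusion.
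3. Each arrow $f$ has a **carrier** $\lceil f\rceil$, the least effect with $f(\lceil f\rceil^\perp)=0$. We call $f$ *faithful* if $\lceil f\rceil=1$. The carriers are the **sharp** effects. They form an orthomodular lattice, whose meets and joins are infima and suprema among all effects. If $s$ and $t$ are *orthogonal*, that is $s\le t^\perp$, then $s\vee t=s+t$ (204 V, 208 III). An effect $(s,t)$ of $A\oplus B$ is sharp iff $s$ and $t$ are (203 XIV).
4. Above each effect $p$ there is a least sharp effect $\lceil p\rceil$, and $f(p)=0$ iff $f(\lceil p\rceil)=0$ (203 IV).
5. Each sharp $s$ has a **corner** $h_s$. This is a unital arrow out of $A$ with carrier $s$, through which every arrow $f$ with $f(s^\perp)=0$ factors uniquely. All comprehensions are of this form (199 II, 202 VIII, 203 IV, 203 XII).
6. An arrow $f$ is **pure** if it is a corner followed by a filter. Then $f=c_{f(1)}\vartheta h_{\lceil f\rceil}$ for an isomorphism $\vartheta$. So a pure unital arrow is a corner, and a pure faithful arrow is a filter. Pure arrows compose.
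7. An arrow is **sharp** if it preserves sharp effects, and then it preserves ceilings (210 II). Since $s\vee t=\lceil\frac12(s+t)\rceil$, a sharp unital arrow preserves joins, and hence meets.

**3 IV. Dilations.** A *factorisation* of $f\colon A\to B$ is a triple $(P,\varrho,h)$ consisting of a sharp unital arrow $\varrho\colon A\to P$ and an arrow $h\colon P\to B$ with $h\varrho=f$. An arrow $\sigma$ *mediates* from $(P',\varrho',h')$ to $(P,\varrho,h)$ if
$$\sigma\varrho'=\varrho\qquad\text{and}\qquad h\sigma=h'.$$
A **dilation** is a factorisation with $h$ pure that receives exactly one mediating arrow from every factorisation. If $(P,\varrho,h)$ is a dilation, then $(P,\mathrm{id},h)$ is a dilation of $h$ (221 IV).

An effect $a\in A$ corresponds to the unital arrow $\mathbb R^2\to A$ with $(1,0)\mapsto a$. We write factorisations of this arrow as $(P,s,h)$, where $s=\varrho(1,0)$ is sharp, and speak of the *dilation of $a$*. In that dilation $h$ is a corner.

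**4 I. Lemma.** *For sharp $s$ the arrow $h_sc_s$ is an isomorphism. We may therefore take $h_s\colon A\to A_s$ with $h_sc_s=\mathrm{id}$. The idempotent $U_s=c_sh_s$ has the following properties.*

1. *If $f(s^\perp)=0$, then $f=fU_s$. If $f(1)\le s$, then $f=U_sf$. For sharp $t\le s$ we have $U_tU_s=U_sU_t=U_t$. An effect $a$ has $U_sa=0$ iff $a\le s^\perp$.*
2. *If $\sigma$ is a unital arrow and both $t$ and $\sigma(t)$ are sharp, then $\sigma U_t=U_{\sigma(t)}\sigma$.*
3. *The sharp effects of $A_s$ are the sharp effects $t\le s$ of $A$, and $U_t$ on $A_s$ is the restriction of $U_t$ on $A$.*

**II. Proof.** The arrow $h_sc_s$ is pure and unital. It is faithful since $s\wedge s^\perp=0$. So it is an isomorphism. Point 1 follows from the universal properties.

For 2, the arrow $U_{\sigma(t)}\sigma$ kills $t^\perp$, and $\sigma U_t(1)=\sigma(t)$. By point 1 both sides equal $U_{\sigma(t)}\sigma U_t$.

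For 3, a sharp $t\le s$ is the carrier of $h_tc_s$, because $t^\perp\wedge s=s-t$. Conversely, let $t$ be the carrier of an arrow $f$ out of $A_s$, and put $u=\lceil fh_s\rceil$. From $fh_s(1-t)=0$ we get $u\le t$, and from $f(s-u)=0$ we get $t\le u$. So $t$ is sharp in $A$. The last claim is point 2 for $\sigma=h_s$. ∎

**III.** Dilating an effect $a\in A$ thus gives an object $N$ with sharp effects $e,s$ such that
$$A=N_e\qquad\text{and}\qquad a=U_es.$$

**5 I. Definition.** A positive element $y\ne0$ is **extreme** if every positive element below it is a multiple of it. An **atom** is an extreme sharp effect.

A one-dimensional object has a state, and so is isomorphic to $\mathbb R$. This has the following consequences.

- Every non-zero arrow $A\to\mathbb R$ is a multiple of a state, as one sees by factoring it through a filter.
- The non-zero pure arrows $\mathbb R\to A$ are the extreme effects.
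- An atom $g$ has $U_g=\omega_g(\,\cdot\,)g$ for a state $\omega_g$. This is the only state with value $1$ at $g$. For sharp $t$ we have $\omega_g(t)=0$ iff $t$ is orthogonal to $g$.

Call the positive multiples of the states $\omega_g$ **pure functionals**. A pure functional composed with a pure arrow is zero or a pure functional.

**II. Lemma.** *Every extreme element is a multiple of an atom.*

*Proof.* Let $y\in A$ be an extreme effect, and write $A=N_e$ and $y=U_es$ as in 4 III. The pure arrow $h_ec_s$ sends the unit to $y$. Its carrier $t$ therefore satisfies $N_t\cong A_y\cong\mathbb R$. So $t$ is an atom of $N$ with $U_et=y$.

Since $t$ is not orthogonal to $e$, the pure arrow $\omega_tc_e$ is non-zero. It is a multiple of $\omega_g$ for an atom $g\le e$. Then $t$ is orthogonal to $e-g$, so $U_{e-g}y=U_{e-g}t=0$. Hence $y\le g$. ∎

**III. Lemma.** *Let $g$ be an atom of $A$.*

1. *If $y\ge0$ and $\omega_g(y)>0$, then $y=z+y'$ with $z$ extreme and $0\le y'\in A_{g^\perp}$.*
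2. *If $z\neq g$ is an atom, then $U_{g^\perp}z$ is a multiple of an atom $w$, and $g\vee z=g+w$.*

*Proof.* (For operators, $y'$ is the shorted operator [AT].) For 1, scale $y$ to an effect and let $z$ be the carrier of the pure functional $\omega_gc_y$. It is an atom of $A_y$, hence extreme in $A$, and $\omega_g(y-z)=0$.

For 2, $U_{g^\perp}z$ is a non-zero pure arrow out of $\mathbb R$, so $w$ exists by II. For sharp $t\le g^\perp$ we have $U_tz=U_tU_{g^\perp}z$. So $t$ is orthogonal to $z$ iff it is orthogonal to $w$. Hence $g\vee z=g\vee w$. ∎

**IV. Notation.** For an atom $g$ put $W_g=\ker U_g\cap\ker U_{g^\perp}$, so that $A=\mathbb Rg\oplus W_g\oplus A_{g^\perp}$ as a vector space.

## The qubit

### Cyclic atoms

**6 I. Definition.** An atom $g$ of $P$ is **cyclic** if $(P,\mathrm{id},\omega_g)$ is a dilation of $\omega_g$. By 3 IV, the dilation of any state has the form $(P,\varrho,\omega_g)$ with $g$ cyclic.

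**II. Lemma.** *Let $g$ be a cyclic atom of $P$, let $\varrho\colon A\to P$ be sharp and unital, and let $(P_0,\varrho_0,h_0)$ be the dilation of $\omega_g\varrho$. Then the mediating arrow $\sigma\colon P\to P_0$ is a corner.*

*Proof.* Let $(N,\tau,k)$ be the dilation of $\sigma$. As $\sigma$ is unital, $k$ is a corner. Since $(N,\tau,h_0k)$ factorises $\omega_g$, there is an arrow $r\colon N\to P$ with $r\tau=\mathrm{id}$ and $\omega_gr=h_0k$.

Both $k$ and $\sigma r$ mediate from $(N,\tau\varrho,h_0k)$ to $(P_0,\varrho_0,h_0)$, so $k=\sigma r$. Then $\tau r$ mediates from $(N,\tau,k)$ to itself, so $\tau r=\mathrm{id}$. Thus $\tau$ is an isomorphism, and $\sigma=k\tau$ is a corner. ∎

**III. Lemma.** *An atom $z$ that is not orthogonal to a cyclic atom $g$ is cyclic.*

*Proof.* Put $\lambda=\omega_g(z)>0$. Let $(N,\tau,\omega_w)$ be the dilation of $\omega_z$, and write $G=\tau(g)$ and $Z=\tau(z)$. Then $w\le Z$.

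Consider the pure arrow $\gamma=h_Gc_Z\colon N_Z\to N_G$. It is faithful, because $Z\wedge G^\perp=\tau(z\wedge g^\perp)=0$. By 4 I it has $\gamma(Z)=\tau(U_gz)=\lambda G$. So $\gamma$ is a filter for $\lambda G$, and $\gamma/\lambda$ is a unital linear order isomorphism. Hence $w_1=\gamma(w)/\lambda$ is extreme of norm one, and is an atom by 5 II. Note that
$$\omega_{w_1}(Z-w)=\omega_{w_1}(\gamma(Z-w))=\lambda\,\omega_{w_1}(G-w_1)=0.$$

The state $\omega_{w_1}\tau$ has value $1$ at $g$, so it is $\omega_g$. As $g$ is cyclic, there is an arrow $r$ with $r\tau=\mathrm{id}$ and $\omega_gr=\omega_{w_1}$. The element $r(Z-w)\le z$ is a multiple of $z$ that is killed by $\omega_g$, so it is zero. Thus $r(w)=z$, whence $\omega_zr=\omega_w$. Now $\tau r$ mediates from $(N,\tau,\omega_w)$ to itself, so $\tau$ is an isomorphism. ∎

### Planes

**7 I.** Suppose that the unit of an object $L$ is a sum of two atoms $g_1+g_2$. If $y\geq 0$ is neither zero nor extreme, then by 5 III it dominates a positive multiple of $g_1$ and one of $g_2$. So it is an order unit.

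Thus every positive element that is not an order unit is a multiple of an atom. In particular, the complement of an atom is an atom. By subtracting the largest possible multiple of $1$, we also see that every element is of the form $\alpha g+\beta g^\perp$ for some atom $g$.

A **frame** in $L$ is a pair $(g,z)$ of distinct, non-orthogonal atoms. Its *probability* is $\omega_z(g)\in(0,1)$. Call $L$ a **plane** if $(L,g,\omega_z)$ is a dilation of the number $\omega_z(g)$ for some frame $(g,z)$.

**II. Lemma.** *Let $g_1,g_2$ be orthogonal atoms of $P$ and put $l=g_1+g_2$. If $z\le l$ is a cyclic atom of $P$ different from $g_1$ and $g_2$, then $(P_l,g_1,\omega_z)$ is a dilation. In particular $P_l$ is a plane.*

*Proof.* Apply 6 II to the arrow $\varrho\colon\mathbb R^3\to P$ given by $(g_1,g_2,l^\perp)$. We may take the dilation of $\omega_z\varrho$ to be $(P_t,\varrho_0,h_0)$, with mediating arrow $h_t$ for some sharp $t$.

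There is also a factorisation through $P_l$, given by $(g_1,g_2,0)$. Its mediating arrow shows that $\varrho_0(0,0,1)=0$. So $h_t(l^\perp)=0$, that is, $t\le l$.

The effect $a_i=U_tg_i$ is sharp, because $\varrho_0$ is. It is non-zero, because $h_0(a_i)=\omega_z(g_i)>0$. From $U_{a_i}g_i=U_{a_i}U_tg_i=a_i$ we get $U_{a_i}g_i^\perp=0$. So $a_i\le g_i$, and therefore $g_i=a_i\le t$. Hence $t=l$ and $\varrho_0$ is given by $(g_1,g_2,0)$. The universal property, restricted to factorisations whose third effect is $0$, is the claim. ∎

**III. Corollary.** *In a plane every frame gives a dilation. Hence two frames of equal probability, in any two planes, are matched by a unique isomorphism. In particular, an automorphism that fixes a frame is the identity.*

*Proof.* Let $(g,z)$ be a frame that gives a dilation. Then $z$ is cyclic. By 6 III so is every atom other than $z^\perp$, in particular $g$. Since $z^\perp$ is not orthogonal to $g$, it is cyclic too. Now apply II. ∎

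**IV. Lemma (rescaling).** *Let $(g,z)$ be a frame in a plane $L$, and let $u=\alpha g+\beta g^\perp$ with $\alpha,\beta\in(0,1]$. Then $L_u$ is a plane, in which $\alpha g$ is the first member of a frame of probability $\alpha\omega_z(g)/\omega_z(u)$. Consequently $L_u$ is a plane for every effect $u$ that is an order unit.*

*Proof.* The elements $\alpha g$ and $\beta g^\perp$ are extreme of norm one in $L_u$, so they are atoms there. Let $\varphi$ be the pure state $\omega_zc_u/\omega_z(u)$. We show that $(L_u,\alpha g,\varphi)$ is a dilation.

Let $(B,t,\psi)$ be a factorisation of the number $\varphi(\alpha g)$. On $B\oplus\mathbb R^2$ consider the sharp effect $(t,1,0)$ and the state
$$(b,\lambda,\mu)\mapsto\omega_z(u)\psi(b)+\lambda(1-\alpha)\omega_z(g)+\mu(1-\beta)\omega_z(g^\perp).$$
Together they factorise $\omega_z(g)$. An arrow mediating to $(L,g,\omega_z)$ sends $(0,1,0)$ to a multiple of $g$, and applying $\omega_z$ shows that this multiple is $(1-\alpha)g$. Likewise it sends $(0,0,1)$ to $(1-\beta)g^\perp$.

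So these mediating arrows correspond bijectively to the arrows $\tau\colon B\to L$ with
$$\tau(t)=\alpha g,\qquad\tau(t^\perp)=\beta g^\perp,\qquad\omega_z\tau=\omega_z(u)\psi.$$
Through $c_u$, these correspond bijectively to the arrows mediating from $(B,t,\psi)$ to $(L_u,\alpha g,\varphi)$. Hence there is exactly one of those.

The last claim follows from I. Indeed, a plane has at least three atoms, so each atom starts a frame. ∎

### The Bloch ball

**8 I. Lemma.** *For each atom $g$ of a plane $L$ there is an automorphism $R_g$ that fixes $g$ and $g^\perp$ and acts as $-1$ on $W_g$.*

*Proof.* Rescale $L$ to a plane $L'$ with a frame $(g_0,z_0)$ of probability $\frac12$. The frame $(g_0^\perp,z_0)$ has the same probability. By 7 III there is an automorphism $S$ of $L'$ that exchanges $g_0$ with $g_0^\perp$ and fixes $z_0$, and $S^2=\mathrm{id}$. (This is the $X$-gate of [W, 222 II].)

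The pair $(z_0,g_0)$ is a frame as well. Rescaling along it by $u=\alpha z_0+\beta z_0^\perp$ gives it any probability we like. Since $S(u)=u$, the map $S$ is also an automorphism of $L'_u$. By 7 III we can transport it to an automorphism $R\ne\mathrm{id}$ of $L$ with $R^2=\mathrm{id}$ and $Rg=g$.

This $R$ preserves $W_g$. Suppose it fixes some non-zero $x\in W_g$. Such an $x$ is not positive, so the least $m$ with $x+m\ge0$ has $m>0$. By 7 I, $x+m$ is a multiple of an atom $z$. Both $\omega_g$ and $\omega_{g^\perp}$ are non-zero on $z$, so $(g,z)$ is a frame. It is fixed by $R$, contrary to 7 III. Hence $x+Rx=0$ for all $x\in W_g$. ∎

**II. Proposition.** *Let $g$ be an atom of a plane $L$. There is an inner product on $W_g$ such that, for $x\in W_g$,*
$$ag+x+bg^\perp\ge0\iff a,b\ge0\ \text{ and }\ \langle x,x\rangle\le ab .$$
*We have $\|x\|^2=\langle x,x\rangle$, and the pure functionals with value $1$ at $g$ are exactly*
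$$\varphi_v(ag+x+bg^\perp)=a+2\langle v,x\rangle+\langle v,v\rangle b\qquad(v\in W_g).$$
*The dimension of $L$ is $3$ or $4$.*

**III. Proof.** Let $D$ be the set of $x\in W_g$ such that $g+x+bg^\perp\ge0$ for some $b$, and let $n(x)$ be the least such $b$. The set $D$ contains the unit ball of $W_g$. By 7 I, the elements
$$z(x)=g+x+n(x)g^\perp\qquad(x\in D)$$
are exactly the extreme elements on which $\omega_g$ is $1$.

Fix $v\in D$. Then $u=\varepsilon(z(v)+g^\perp)$ is an order unit by 7 I, and it is an effect for small $\varepsilon>0$. So $L_u$ is a plane with complementary atoms $\varepsilon z(v)$ and $\varepsilon g^\perp$. The pure state of the first atom is a multiple of $\omega_g$.

Apply I in $L_u$. We obtain a linear order automorphism $T_v$ of $L$ that fixes $z(v)$ and $g^\perp$, and that acts as $-1$ on $\ker\omega_g$ modulo $\mathbb Rg^\perp$. Since $z(x)-z(v)\in\ker\omega_g$ and $T_v$ preserves extreme elements,
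$$T_vz(x)=z(2v-x)\qquad(x\in D).$$
Taking $x=0$ shows $2D\subseteq D$, so $D=W_g$. Taking $T_0=R_g$ shows $n(-x)=n(x)$. Applying $\omega_{g^\perp}$ gives
$$n(2v-x)=n(x)+n(2v)+\omega_{g^\perp}(T_vx).$$
So $n(w+x)-n(w)-n(x)$ is linear in $x$, and by symmetry also in $w$. Thus $n$ is a quadratic form. It is positive definite, because a positive element killed by $\omega_{g^\perp}$ is a multiple of $g$. This gives the description of the cone and of the norm.

This cone is smooth, so each atom $z$ is killed by exactly one ray of positive functionals, that of $\omega_{z^\perp}$. The positive functional $\varphi_v$ kills the extreme element $\langle v,v\rangle g-v+g^\perp$, and these elements represent all extreme rays except that of $g$. This gives the list of pure functionals.

**IV. The dimension.** Put $V=\mathbb R(g-g^\perp)\oplus W_g$, with Euclidean norm $|\alpha(g-g^\perp)+x|^2=\alpha^2+\langle x,x\rangle$. Then $L=\mathbb R1\oplus V$, and the atoms are the elements $\frac12(1+v)$ with $v\in V$ and $|v|=1$. The automorphism that I assigns to such an atom fixes $v$ and is $-1$ on the orthogonal complement of $v$ in $V$.

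As there are three atoms, $\dim V\ge2$. If $\dim V\ge4$, choose orthonormal $v_1,v_2$ perpendicular to the two vectors of some frame. The product of their automorphisms fixes that frame and sends $v_1$ to $-v_1$, contrary to 7 III. ∎

## Hilbert spaces

**9 I. Definition.** A **representation** of an object $A$ is a positive unital linear map $\pi$ from $A$ to the bounded self-adjoint operators on a real Hilbert space, such that

- each vector functional $\langle\xi,\pi(\,\cdot\,)\xi\rangle$ is a multiple of a state, and
- for sharp $s$ the operator $\pi(s)$ is a projection, and $\pi(U_sa)=\pi(s)\pi(a)\pi(s)$.

By 3 III(4), the operators $\pi(p)$ and $\pi(\lceil p\rceil)$ have the same kernel for each effect $p$. So $\pi(\lceil p\rceil)$ is the range projection of $\pi(p)$.

By 4 I, a representation of $A$ restricts to a representation of $A_s$ on the range of $\pi(s)$. For the same reason, $\pi\varrho$ is a representation whenever $\varrho$ is sharp and unital.

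**II. Theorem.** *Every state is a vector functional of some representation.*

**III. Proof.** Let $P$ be an object with a cyclic atom $g$, and write $W=W_g$. Let $\Omega$ be the set of pure functionals on $P$ with value $1$ at $g$. We turn $\Omega$ into a Hilbert space on which $P_{g^\perp}$ is represented.

**IV. Lines.** Take distinct $\omega,\omega'\in\Omega$, multiples of $\omega_z$ and $\omega_{z'}$. The atoms $z,z'$ are distinct, and they are cyclic by 6 III. Put $l=z\vee z'$, which is a sum of two atoms by 5 III.

By 5 II we have $U_lg=\mu g_l$ for an atom $g_l\le l$ and some $\mu>0$. This atom is orthogonal to neither $z$ nor $z'$, and it differs from at least one of them. So $P_l$ is a plane by 7 II.

Using 8 II at the atom $g_l$, write $\omega=\mu^{-1}\varphi_vh_l$ and $\omega'=\mu^{-1}\varphi_{v'}h_l$. Then
$$\omega^t=\mu^{-1}\varphi_{(1-t)v+tv'}\,h_l\qquad(t\in\mathbb R)$$
is a curve in $\Omega$ through $\omega$ and $\omega'$. For $y\in P$, the function $t\mapsto\omega^t(y)$ is a polynomial of degree at most $2$, whose quadratic coefficient is a multiple of $\omega_{l-g_l}(y)$. The state $\omega_{l-g_l}$ kills $g$, so it factors through $U_{g^\perp}$ and kills $W$. Hence
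$$\omega^t|_W=(1-t)\,\omega|_W+t\,\omega'|_W .$$

**V. The vector space.** Restriction to $W$ is injective on $\Omega$. To see this, let $w\ne g$ be an atom that is not orthogonal to $g$. By IV, $P_{g\vee w}$ is a plane. By 8 II, the restriction of $\omega\in\Omega$ to this plane is determined by $\omega|_W$, and hence so is $\omega(w)$.

So if $\omega$ and $\omega'$ in IV agreed on $W$, they would agree on every atom of $P_l$ other than $l-g_l$. These atoms span $P_l$, and we would get $\omega=\omega'$.

The set $H=\{\omega|_W:\omega\in\Omega\}$ contains $0=\omega_g|_W$. By IV it contains the line through any two of its points. So it is a vector space. Write $\omega_\xi$ for the element of $\Omega$ that restricts to $\xi\in H$.

**VI. Quadratic forms.** Fix $y\in P_{g^\perp}$ and put $q(\xi)=\omega_\xi(y)$. By IV, $q$ is a polynomial of degree at most $2$ along each line. On a line through $0$ we have $g_l=g$ and $h_ly\in\mathbb R(l-g)$, so $q(t\xi)=t^2q(\xi)$.

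Write $q(\xi+t\eta)=q(\xi)+\beta t+\gamma t^2$. Then $q(t\xi+\eta)=t^2q(\xi)+\beta t+\gamma$ for $t\ne0$, and hence for $t=0$. So $\gamma=q(\eta)$, and $q$ obeys the parallelogram law. As in [JvN], its polarisation is biadditive. It is also homogeneous, so $q$ is a quadratic form.

Define $\|\xi\|^2=\omega_\xi(g^\perp)$. This vanishes only if $\omega_\xi=\omega_g$, so $H$ is an inner product space. Moreover $|\omega_\xi(y)|\le\|y\|\,\|\xi\|^2$.

**VII. Projections.** Let $s\le g^\perp$ be sharp. By 4 I, the map $U_{g+s}$ commutes with $U_g$, and
$$U_{g+s}U_{g^\perp}=U_{g^\perp}U_{g+s}=U_s.$$
So $U_{g+s}$ preserves $W$. The operation $\omega\mapsto\omega U_{g+s}$ on $\Omega$ is therefore a linear idempotent $E_s$ on $H$, and
$$\omega_{E_s\xi}(y)=\omega_\xi(U_sy)\qquad(y\in P_{g^\perp}).\tag{1}$$
In particular $\|E_s\xi\|^2=\omega_\xi(s)\le\|\xi\|^2$, so $E_s$ is an orthogonal projection.

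**VIII. Completeness.** Let $w\le g^\perp$ be an atom such that $P_{g+w}$ is a plane. For $v\in W\cap P_{g+w}$, let $\xi_v\in H$ be the restriction of $\varphi_vh_{g+w}$. By 8 II, the map $v\mapsto\xi_v$ is a linear isometry onto the range of $E_w$. For $\eta\in H$ with $E_w\eta=\xi_u$ we find
$$\eta(v)=\xi_u(v)=2\langle u,v\rangle=2\langle\eta,\xi_v\rangle.\tag{2}$$

Every non-zero $v\in W$ lies in such a plane. Indeed, 5 III applied to $\|v\|+v$ gives an extreme element with $W$-component $v$ on which $\omega_g$ is non-zero, and its atom spans a plane with $g$ by IV. By (2), $\xi_v$ depends only on $v$, and it does so linearly. By IV every element of $H$ is some $\xi_v$. So $H$ is isometric to the closed subspace $W$ of the Banach space $P$.

The formula $\langle\xi,\pi(y)\xi\rangle=\omega_\xi(y)$ now defines a representation of $P_{g^\perp}$ on $H$, by (1).

**IX. Arbitrary states.** Let $\varphi$ be a state on $A$. Let $(P,\varrho,\omega_z)$ be the dilation of the state $(a,\lambda)\mapsto\frac12(\varphi(a)+\lambda)$ on $A\oplus\mathbb R$, and put $r=\varrho(0,1)$.

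The carrier $g\le r$ of the pure functional $\omega_zc_r$ is an atom with $\omega_z(g)=\frac12$. So $g$ is cyclic, and $2\omega_z\in\Omega$. Restrict $\pi$ to $P_{r^\perp}$ and compose it with the sharp unital arrow $\varrho(\,\cdot\,,0)\colon A\to P_{r^\perp}$. The vector of $2\omega_z$ lies in the range of $\pi(r^\perp)$, and its functional is $\varphi$. ∎

### Jordan algebras

**10 I. Theorem.** *Every object is unitally order isomorphic to a norm-closed space of self-adjoint operators on a real Hilbert space that is closed under $a\circ b=\frac12(ab+ba)$. This can be arranged so that the following hold.*

1. *The sharp effects are the projections. Their span is dense, and $U_sa=sas$.*
2. *Sharp unital arrows preserve $\circ$.*
3. *For each effect $a$, the map $x\mapsto axa$ is a pure arrow. In particular, a positive multiple of an arrow is an arrow if it is subunital.*

**II. Proof.** Fix an effect $a\in A$, and write $A=N_e$ and $a=U_es$ as in 4 III. Let $\mathcal F$ consist of the restrictions to $A$ of the representations of $N$. Each state $\varphi$ of $A$ is a vector functional of a member of $\mathcal F$, by 9 II applied to $\varphi h_e$. So $\mathcal F$ separates the points of $A$.

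For $\pi\in\mathcal F$ put $\alpha=\pi(a)$. The pure arrows $T=h_eU_sc_e$ and $T'=h_eU_{s^\perp}c_e$ satisfy
$$\pi(Tx)=\alpha\pi(x)\alpha,\qquad\pi(T'x)=(1-\alpha)\pi(x)(1-\alpha).\tag{3}$$
The positive elements $1$, $a$, $1-a$ and $U_eU_s(e^\perp)$ of $A$ are sent to $1$, $\alpha$, $1-\alpha$ and $\alpha(1-\alpha)$. Applying $T$ and $T'$, we find for all $i,j\geq 0$ a positive element that every $\pi\in\mathcal F$ sends to $\alpha^i(1-\alpha)^j$.

Hence there is a unital linear map $\Phi\colon\mathbb R[t]\to A$ with $\pi\Phi(f)=f(\alpha)$ for all $\pi\in\mathcal F$. A polynomial that is strictly positive on $[0,1]$ is a non-negative combination of the $t^i(1-t)^j$ [H]. So $\Phi$ is positive, and it extends to a positive map $C[0,1]\to A$ with the same property.

**III. States determine the order.** Suppose $\varphi(a)\ge\frac12$ for all states $\varphi$. Then $\alpha\ge\frac12$ for all $\pi\in\mathcal F$, so $a=\Phi(\max(t,\frac12))\ge\frac12$. Every element of $A$ is a positive multiple of $a-\frac12$ for some effect $a$. So an element is positive as soon as all states are non-negative on it. In particular, $\mathcal F$ determines the order and the norm of $A$.

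**IV. Squares.** Put $s_\lambda=\lceil\Phi((t-\lambda)_+)\rceil$. By 9 I, each $\pi\in\mathcal F$ sends $s_\lambda$ to the spectral projection of $\alpha$ for $(\lambda,\infty)$. By III it follows that, in norm,
$$a_n=\sum_{k=1}^n\frac1n\,s_{k/n}\to a,\qquad b_n=\sum_{k=1}^n\frac{2k-1}{n^2}\,s_{k/n}\to\Phi(t^2).$$
An *arbitrary* representation $\pi$ of $A$ sends the $s_{k/n}$ to a decreasing chain of projections. So $\pi(a_n)^2=\pi(b_n)$, and in the limit $\pi(a)^2=\pi\Phi(t^2)$.

Thus each effect, and hence each element $x\in A$, has a square $x^2\in A$ with $\pi(x^2)=\pi(x)^2$ in all representations. Choose one representation for each state as in 9 II. By III, their direct sum is the required embedding.

A projection $p$ equals its range projection $\lceil p\rceil$, so it is sharp. Together with $a_n\to a$ this gives point 1. Point 2 holds because representations compose with sharp unital arrows. Point 3 follows from (3), its last claim by taking $a$ scalar and adding arrows. ∎

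**V. Corollary.** *If $\sigma$ is a unital arrow and both $p$ and $\sigma(p)$ are projections, then $\sigma(p\circ x)=\sigma(p)\circ\sigma(x)$.*

Indeed, $p\circ x=\frac12(x+U_px-U_{p^\perp}x)$, and 4 I applies.

## Complex numbers and complete positivity

### Two-by-two matrices

**11 I. Definition.** Let $(MA,s,k)$ be the dilation of the effect $\frac12\in A$, and put $e=\lceil k\rceil$. Write $\mathsf X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\mathsf Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.

**II. Lemma.** *The Jordan algebras $A$ and $MA$ can be realised on real Hilbert spaces $\mathscr H$ and $\mathbb R^2\otimes\mathscr H$ so that the following hold.*

1. *$2s-1=\mathsf Z\otimes1$ and $2e-1=\mathsf X\otimes1$.*
2. *$d(a,b)=\mathrm{diag}(a,b)$ is an isomorphism $A\oplus A\to(MA)_s\oplus(MA)_{s^\perp}$.*
3. *$(MA)_e$ consists of the operators $\frac12(1+\mathsf X)\otimes a$ with $a\in A$, and $k$ sends this operator to $a$.*

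**III. Proof.** Let $d\colon A\oplus A\to MA$ mediate from the factorisation with sharp effect $(1,0)$ and arrow $(a,b)\mapsto\frac12(a+b)$. Put $d'(x)=(2kU_sx,\,2kU_{s^\perp}x)$. Then $d'd=\mathrm{id}$. Both $dd'$ and $U_s+U_{s^\perp}$ mediate from $(MA,s,k(U_s+U_{s^\perp}))$, so they are equal. Thus $d$ is an isomorphism onto the two corners.

Realise $MA$ by operators as in 10 I. Since $k$ is a corner for $e$ and $k(s)=\frac12$, we have $ese=\frac12e$. The element $x=s-2ses$ of $(MA)_s$ has $exe=0$, and $k$ is injective on $(MA)_s$. So $ses=\frac12s$, and likewise $s^\perp es^\perp=\frac12s^\perp$.

Hence the symmetries $2e-1$ and $2s-1$ anticommute, which gives point 1. Let $A$ act on $\mathscr H$ through $d(a,0)=\mathrm{diag}(a,0)$. From $kd(0,a)=kd(a,0)=\frac12a$ we get $e\,d(0,a)\,e=e\,d(a,0)\,e$. Points 2 and 3 follow. ∎

**IV. Definition.** Write $\Delta(a)=d(a,a)=1\otimes a$. For a unital arrow $f\colon A\to B$, let $Mf\colon MA\to MB$ be the arrow that mediates from $(MA,s,fk)$. By uniqueness, $M$ is a functor that preserves convex combinations, and
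$$Mf\,(d(a,b))=d(fa,fb).$$
Also $Mf(e)=e$. Indeed, $k(Mf(e))=1$ gives $Mf(e)\ge e$. By 4 I these two operators have the same diagonal blocks, so their positive difference vanishes.

For a projection $p$ write $D_p=U_p+U_{p^\perp}$. For $p\in A$ we have
$$M(D_p)=D_{1\otimes p},\tag{4}$$
because by II the right-hand side fixes $s$ and satisfies $kD_{1\otimes p}=D_pk$.

### The square root of $-1$

**12 I.** By 11 II, the object $Q=M\mathbb R$ is a plane. In the notation of 8 IV, every unit vector of $V$ is a symmetry, so $v\circ w=\langle v,w\rangle1$ on $V$. The elements $X=2e-1$ and $Z=2s-1$ of $Q$ are orthonormal vectors of $V$.

**II. Proposition.** *$Q$ has dimension $4$.*

*Proof.* Otherwise $Q$ is spanned by $1,X,Z$, by 8 II. The arrow $D_e$ fixes $1$ and $X$ and kills $Z$, while $D_s$ fixes $1$ and $Z$ and kills $X$. So on $Q$,
$$\tfrac12(\mathrm{id}+D_eD_s)=\tfrac12(D_e+D_s).$$
Apply $M$ and use (4). On $MQ$ we get
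$$\mathrm{id}+D_{1\otimes e}D_{1\otimes s}=D_{1\otimes e}+D_{1\otimes s}.$$
Now $MQ$ contains $\mathsf X\otimes X=(\mathsf X\otimes1)\circ(1\otimes X)$, and similarly $\mathsf Z\otimes Z$. So it contains their Jordan product $w=\mathsf{XZ}\otimes XZ$, which is non-zero. As $w$ anticommutes with $1\otimes X$ and $1\otimes Z$, it is killed by both $D_{1\otimes e}$ and $D_{1\otimes s}$. The displayed identity then gives $w=0$, which is absurd. ∎

**III. Lemma.** *Let $\iota\colon Q\to MA$ be $M$ applied to the unital arrow $\mathbb R\to A$. Then $\iota$ is sharp, and its range commutes with $\Delta(A)$.*

*Proof.* Let $p\in Q$ be a projection, and put $y=\iota(p)-\iota(p)^2\ge0$. For a state $\varphi$ of $A$ we have $M\varphi\,\iota=\mathrm{id}$. So $M\varphi(y)$ lies below both $p$ and $p^\perp$, and it vanishes. Hence all states vanish on the diagonal blocks of $y$, and $y=0$.

For a projection $p\in A$, equation (4) and functoriality give $D_{1\otimes p}\,\iota=\iota$. So the range of $\iota$ commutes with $1\otimes p$. The projections span a dense subspace of $A$. ∎

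**IV. Proposition.** *Every object $A$ is the self-adjoint part of a von Neumann algebra $\mathscr A$, with the same order and Jordan product. The algebras can be chosen so that all unital arrows are $2$-positive.*

**V. Proof.** (The last step, from matrices to products, follows the idea of Hanche-Olsen [HO].) Complete $X,Z$ to an orthonormal basis $X,Y,Z$ of $V$. By III and 10 I, the symmetry $\iota(Y)$ anticommutes with $\iota(X)=\mathsf X\otimes1$ and $\iota(Z)=\mathsf Z\otimes1$. So
$$\iota(Y)=\mathsf{XZ}\otimes j\qquad\text{with}\quad j^*=-j,\quad j^2=-1.$$
By III, $j$ commutes with $A$.

Make $\mathscr H$ a complex Hilbert space with $i=j$. Then $\mathbb R^2\otimes\mathscr H=\mathbb C^2\otimes_{\mathbb C}\mathscr H$, and $\iota$ sends $X,Y,Z$ to the three Pauli matrices. Put $\mathscr A=A+iA$. The elements $\iota(q)\circ\Delta(a)$ of $MA$ span the self-adjoint part of $M_2(\mathscr A)$.

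For $x\in\mathscr A$, the square of $\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$ lies in $MA$. So its upper left entry $xx^*$ lies in $A$, by 11 II. By polarisation, $\mathscr A$ is closed under products. It is therefore a C\*-algebra with self-adjoint part $A$. By (P1) and (P2) it is monotone complete and has a separating family of normal states. Such a C\*-algebra is a von Neumann algebra [K2].

Let $f\colon A\to B$ be a unital arrow. Since $Mf\,\iota=\iota$, Corollary 10 V gives
$$Mf\,(\iota(q)\circ\Delta(a))=\iota(q)\circ\Delta(fa)\tag{5}$$
for projections $q\in Q$, and hence for all $q\in Q$. So the positive map $Mf$ restricts to $\mathrm{id}\otimes f$ on the self-adjoint part of $M_2(\mathscr A)$. ∎

### Complete positivity and the dagger

**13 I.** Fix these algebras, and extend arrows complex linearly. We use the following consequence of Choi's theorem on multiplicative domains [Ch, Theorem 3.1]: a unital $2$-positive map between C\*-algebras that preserves squares of self-adjoint elements is a $*$-homomorphism. So every sharp unital arrow is a $*$-homomorphism. Applied to the two projections of a product, this shows that the algebra of $A\oplus B$ is $\mathscr A\oplus\mathscr B$.

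**II. Lemma.** *The algebra of $MA$ can be identified with $M_2\otimes\mathscr A$ so that $d(a,b)=\mathrm{diag}(a,b)$ and $Mf=\mathrm{id}\otimes f$ for all unital arrows $f$.*

*Proof.* The algebra of $Q$ is four dimensional and non-commutative. Identify it with $M_2$ so that $s=e_{11}$. The sharp unital arrows $\iota$ and $\Delta$ are $*$-homomorphisms into the algebra of $MA$. Their ranges commute in that algebra too, because projections $p,q$ commute iff $U_pq=p\circ q$.

So $\iota$ and $\Delta$ combine to a unital $*$-homomorphism out of $M_2\otimes\mathscr A$. By 11 II it maps $e_{11}\otimes\mathscr A$ bijectively onto the corner of $s$, so it is an isomorphism. The formula for $Mf$ is (5). ∎

**III. Proof of 2 II.** Suppose that all unital arrows are $n$-positive. Applying this to $Mf$ shows that they are all $2n$-positive. So unital arrows are completely positive. An arbitrary arrow $f$ is the restriction to $A$ of the unital arrow $(a,\lambda)\mapsto f(a)+\lambda f(1)^\perp$ on $A\oplus\mathbb R$, so it is completely positive as well. Arrows are normal by (P2). This gives the functor $F$.

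Sharp effects, ceilings, carriers and corners are now the usual ones of $\mathsf{vN}$. By 10 I, the arrow $x\mapsto\sqrt p\,x\sqrt p$ on $A_{\lceil p\rceil}$ is pure and faithful, so it is a filter for $p$. Hence $F$ preserves pure maps, and it preserves the operations $(\ )^\diamond$ and $(\ )_\diamond$ of 206 II.

In $\mathsf{vN}$, the map $x\mapsto\sqrt p\,x\sqrt p$ is the only $\diamond$-positive map with value $p$ at $1$ (211 IV). The same holds in $C$, since $F$ is faithful and the root $x\mapsto p^{1/4}xp^{1/4}$ is a pure arrow. So $C$ is an $\&$-effectus.

By 215 III, an $\&$-effectus is a $\dagger$-effectus iff three conditions hold: predicates have unique square roots, the assert maps satisfy one identity, and filters of sharp predicates are sharp maps. All three hold in $\mathsf{vN}$ (215 VI), and $C$ inherits them along $F$. ∎

## The category of von Neumann algebras

**14 I. Lemma.** *For every contraction $a\in\mathscr A$, the map $\mathrm{ad}_a(x)=a^*xa$ is an arrow.*

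*Proof.* Consider the effect $b=\frac12\left(\begin{smallmatrix}1&a\\a^*&1\end{smallmatrix}\right)$ of $MA$. The lower right entry of $b\,\mathrm{diag}(x,0)\,b$ is $\frac14a^*xa$. Now use 10 I and 11 II. ∎

In particular $M^k\mathbb R$ is a system of $k$ qubits on which every unitary gate is an arrow. For Paschke effectuses this answers the questions about gates in [W, 222 IV].

**II. Proof of 2 III(1).** The finite-dimensional algebras are closed under the constructions of filters, corners and Paschke dilations (154 III). So they form a Paschke effectus.

Conversely, suppose that all objects of $C$ are finite dimensional. Sums of corners of the objects $M^k\mathbb R$ give all finite-dimensional algebras. It remains to show that $F$ is full. Every object is the product of its corners by minimal central projections, so it suffices to treat factors $A$ and $B$, say with $\mathscr A=M_m$.

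Let $(P,\varrho,h_e)$ be the dilation of some unital arrow $A\to\mathbb R\to B$, with $B=P_e$. The projection $e$ lies in a single summand $M_n$ of the algebra of $P$. As $\varrho$ is a unital $*$-homomorphism, there is an isometry $u\colon\mathbb C^m\to\mathbb C^n$ with $\varrho(a)u=ua$. For each contraction $v\colon e\mathbb C^n\to\mathbb C^m$, the arrow $h_e\,\mathrm{ad}_{uve}\,\varrho$ is $a\mapsto v^*av$. Every completely positive subunital map $\mathscr A\to\mathscr B$ is a finite sum of such maps. ∎

**15 I. Proof of 2 III(2).** We begin with an observation. An ncpsu-map that is bijective on effects is a unital order isomorphism. It is therefore a Jordan isomorphism [K1], and a $*$-isomorphism by 13 I. In particular $\mathsf{vN}^{\mathrm{op}}$ satisfies (P5).

**II. Necessity of (P6).** The joint equaliser in $\mathsf{vN}$ of a group of automorphisms is the fixed-point algebra.

Next, take an inverse system of corners $\mathscr A_j\to\mathscr A_i$ over a directed set. Identifying each $\mathscr A_i$ with the corresponding corner of $\mathscr A_j$ gives a $*$-algebra $\mathscr A_\infty=\bigcup_i\mathscr A_i$. It has increasing projections $e_i$ with $e_i\mathscr A_\infty e_i=\mathscr A_i$.

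Form the direct sum of the GNS representations of the functionals $\varphi(e_i\,\cdot\,e_i)$, for all $i$ and all normal states $\varphi$ of $\mathscr A_i$. It is faithful and normal on each $\mathscr A_j$. So the ultraweak closure $\mathscr A$ of $\mathscr A_\infty$ has $\sup_ie_i=1$ and $e_i\mathscr Ae_i=\mathscr A_i$.

A compatible family of ncpsu-maps $f_i\colon\mathscr B\to\mathscr A_i$ converges pointwise ultraweakly to the unique map $f$ with $e_if(\,\cdot\,)e_i=f_i$ for all $i$. This $f$ is ncpsu because all its compressions are. So $\mathscr A$ is the limit.

**III. Sufficiency: type I factors.** Assume (P1)–(P6), and let $I$ be a set. For each finite $J\subseteq I$ choose a corner $B_J$ of some $M^k\mathbb R$, and identify its algebra with $\mathscr B(\mathbb C^J)$.

Any two of these objects are corners of the same $M^k\mathbb R$. So by 14 I, all maps $\mathrm{ad}_v$ between them with $\|v\|\le1$ are arrows. In particular, the compressions $B_{J'}\to B_J$ for $J\subseteq J'$ form an inverse system of corners.

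Let $B_I$ be its limit. The effects of $B_I$ are the compatible families of effects, and these are the effects of $\mathscr B(\ell^2I)$. So by I the algebra of $B_I$ is $\mathscr B(\ell^2I)$. By the universal property, a map into $B_I$ is an arrow as soon as its compressions to all $B_J$ are.

**IV. All normal states are arrows.** Let $\varphi_1,\varphi_2,\dots$ be states on $A$. By III, $a\mapsto\mathrm{diag}(\varphi_n(a))$ is an arrow into $B_{\mathbb N}$. Following it by a vector state, which is some $\omega_g$, shows that countable convex combinations of states are states.

Let $(P,\varrho,\omega_g)$ be the dilation of a state $\varphi$, and let $\mathscr P$ be the algebra of $P$. Then $\mathscr Pg$ is a Hilbert space with inner product $\omega_g(x^*y)$, on which $\mathscr A$ acts normally through $\varrho$. Its vector functionals $\omega_g\,\mathrm{ad}_x\,\varrho$ are multiples of states by 14 I, and $\varphi$ is among them.

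The direct sum of these representations over all $\varphi$ is faithful and normal. So every normal positive functional on $\mathscr A$ is a countable sum of vector functionals of the summands. It is therefore a multiple of a state.

**V. All ncpsu-maps into $B_I$ are arrows.** By III it suffices to treat a non-zero map $f\colon\mathscr A\to M_n$, where $n=2^k$ and $M_n$ is the algebra of $M^k\mathbb R$. The functional
$$\psi\Bigl(\sum_{i,j}e_{ij}\otimes a_{ij}\Bigr)=\sum_{i,j}f(a_{ij})_{ij}$$
on $M_n\otimes\mathscr A$ is normal and positive. By IV it is a multiple of a state on $M^kA$. So $\mathrm{id}\otimes\psi$ is a multiple of an arrow $M^{2k}A\to M^k\mathbb R$, by 13 II.

Let $E$ be the projection $\frac1n\sum_{i,j}e_{ij}\otimes e_{ij}$. Then $a\mapsto E\otimes a=U_{E\otimes1}(1\otimes1\otimes a)$ is an arrow, and
$$f(a)=n\,(\mathrm{id}\otimes\psi)(E\otimes a).$$
So $f$ is an arrow by 10 I.

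**VI. Conclusion.** Let $\mathscr N\subseteq\mathscr B(\ell^2I)$ be any von Neumann algebra. By 14 I, the unitaries of its commutant act on $B_I$ by automorphisms. Let $N\to B_I$ be their joint equaliser. By the bicommutant theorem it maps the effects of $N$ bijectively onto those of $\mathscr N$. So by I the algebra of $N$ is $\mathscr N$, and $F$ is essentially surjective.

By V and the universal property of the equaliser, every ncpsu-map from the algebra of an object into $\mathscr N$ is an arrow into $N$. Now let $B$ be any object, and take for $\mathscr N$ a copy of its algebra. The identification is an arrow $B\to N$ that is bijective on effects, so it is an isomorphism by (P5). Hence every ncpsu-map into $B$ is an arrow, and $F$ is full. ∎

## Comparisons

**16 I. Effectuses.** Van de Wetering [vdW] treats finite-dimensional effect theories whose pure maps carry a dagger, and embeds them into Euclidean Jordan algebras. With a tensor product he obtains real or complex C\*-algebras.

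Westerbaan and van de Wetering [WvdW] allow infinite dimension, using directed completeness as in (P2). They assume a dagger on pure maps together with the axioms of a sequential effect algebra. In the probabilistic case they reach JBW-algebras, and with a tensor product JW-algebras, which are Jordan subalgebras of von Neumann algebras. They also mention dilations as a way to force non-classical systems to exist.

Theorem 2 II shows that, given separating predicates, dilations replace the dagger, the sequential product and the tensor product. They also give the von Neumann algebras themselves, with completely positive maps between them.

**II. Purification.** The purification postulate of Chiribella, D'Ariano and Perinotti [CDP], also used by Tull [T] and Nakahira [N], is a relative of (P4). It is stated in terms of composite systems. Here nothing is assumed about composites, and the only one we need, $MA$, is constructed.

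Joint monicity of predicates is the tensor-free counterpart of local tomography, and goes by that name in [vdW]. Together with (P4), it is what excludes real quantum theory in 12 II.

**III. Single systems.** Alfsen and Shultz [AS] pass from Jordan algebras to operator algebras by postulating an orientation or a dynamical correspondence. Barnum, Müller and Ududec [BMU] postulate observability of energy. Tiersma [Ti] starts from an operator system, so the matrix order and the ground field are given. In our case all of this structure comes from the functor $M$.

**IV. Hilbert spaces.** Heunen and Kornell [HK] axiomatised the dagger category of Hilbert spaces. Lack and Tobin [LT] and Paseka and Vetterlein [PV] did so without a tensor product. The directed colimits in (P6) are modelled on the axiom of [HK] for dagger monomorphisms.

## Outlook

**17 I.** Three questions remain. We do not know whether closure of pure maps under composition follows from the other axioms. We have not classified the Paschke effectuses that fail (P5) or (P6), beyond showing that they consist of von Neumann algebras and completely positive maps. Finally, one could drop the separation conditions in (P1). Real von Neumann algebras then become candidate models, and it would be good to know whether anything more exotic appears.
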